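# Telling jumps from diffusions through the likelihood of discretely sampled multivariate data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the dimensions in which the likelihood of data sampled at a fixed interval $\Delta$ separates a process with jumps from all diffusions. In dimensions one and two, the law of two consecutive observations of a stationary elliptic jump-diffusion lies at a positive Hellinger distance from the corresponding laws of all stationary Feller processes with continuous paths, at every $\Delta$ that is free of aliasing. The competitors need not be reversible or elliptic, and no bound is imposed on their coefficients. For models without continuous symmetry, the squared distance is at least $(\Lambda/2+o(1))\Delta$ under mild conditions, where $\Lambda$ is the mean jump rate, and the constant is sharp. In dimension three and higher the distance is zero at every $\Delta$: each stationary Markov process with transition densities is a limit of diffusions with smooth drift and identity diffusion matrix. The planar results rest on the nonplanarity of the graphs $K_5$ and $K_{3,3}$, which takes over the role played on the line by total positivity.

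## 1. Introduction

Closed-form density expansions have made maximum-likelihood estimation (MLE) available for general multivariate diffusions. After the work of Aït-Sahalia [1, 3], Li [14] gave an expansion of every order that does not require the model to be reducible to unit diffusion matrix. See Yang, Chen and Wan [22] for a related expansion and Nguyen [17] for the asymptotic theory of the resulting estimators.

Once the likelihood of any diffusion can be evaluated, one may ask what these likelihoods have in common. If the data come from a process with jumps, must every diffusion fit them worse than the true model by a definite margin? Or can a sufficiently flexible diffusion reproduce their likelihood? This paper shows that the answer changes between dimensions two and three.

### 1.1. Background

The question belongs to the embedding problem for Markov chains; see Kingman [13]. Hansen and Scheinkman [11] and Florens, Renault and Touzi [8] derived observable implications of being a continuous-time Markov process. For the continuity of paths, the basic result is due to Aït-Sahalia [2]. On the line, two continuous paths cannot change order without meeting. By Karlin and McGregor [12], the transition density of every scalar diffusion is therefore totally positive, at every $\Delta$ and whatever the coefficients. This argument depends on the order of the line. Its planar extension by Fomin [9] concerns paths that start and end on a boundary, and does not restrict transition densities at interior points.

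High-frequency tests for jumps, such as that of Aït-Sahalia and Jacod [4], address a different question. There the competing diffusion is fixed before $\Delta$ tends to zero. Here it may be chosen after $\Delta$, as it is when a model is fitted.

The closest mathematical results come from homogenization and concern symmetric energies, that is, reversible processes. Camar-Eddine and Seppecher [7] proved that in dimension at least three all Dirichlet forms, including nonlocal ones, are Mosco limits of diffusion energies. Briane and Casado-Díaz [6] proved that in dimension two the limits of *equicoercive* diffusion energies remain local. Neither result concerns the likelihood at a single sampling interval. The second also assumes both reversibility and a uniform lower bound on the diffusivity of the competitors.

### 1.2. A dichotomy in the dimension

Let $\mathsf G(\Delta)$ be the squared Hellinger distance from the law of two consecutive observations to the set of such laws for all diffusions on $\mathbb R^m$. For an elliptic jump-diffusion with mean jump rate $\Lambda>0$, we prove the following.

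- If $m\le2$, then $\mathsf G(\Delta)>0$ at every $\Delta$ that is free of aliasing (Theorem 1).
- If $m\le2$ and Assumption 3 below holds, then $\mathsf G(\Delta)\ge(\Lambda/2+o(1))\Delta$, and the constant cannot be improved (Theorem 2).
- If $m\ge3$, then $\mathsf G(\Delta)=0$ at every $\Delta$, even if only additive noise is allowed (Theorem 3).

Thus the continuity of paths restricts the likelihood of two-factor models, although the plane has no order. With three factors it imposes no restriction that survives passage to the limit.

The paper proceeds as follows. Section 2 sets up the model, and Section 3 states the theorems. Section 4 works out an example, Section 5 draws consequences for likelihood inference, and Section 6 concludes. Appendix A collects auxiliary results, and Appendix B proves the theorems.

## 2. The model and the distance to diffusions

Let $Y$ be a process in $\mathbb R^m$ that solves $dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t$ between jumps, and jumps from $x$ into $dy$ at rate $\nu(x,dy)$. With $A=\sigma\sigma^T$, its generator is
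$$
\mathcal Lf(x)=\mu\cdot\nabla f(x)+\tfrac12\operatorname{tr}(A\nabla^2f)(x)+\int\big(f(y)-f(x)\big)\,\nu(x,dy).
$$

**Assumption 1.** The functions $\mu$ and $\sigma$ are smooth, and $A(x)$ is positive definite for every $x$.

**Assumption 2.** The measures $\nu(x,\cdot)$ are weakly continuous in $x$, with $\nu(x,\{x\})=0$ and $\lambda(x):=\nu(x,\mathbb R^m)\le\bar\lambda<\infty$. The process $Y$ does not explode and is stationary with law $\pi$. Its mean jump rate $\Lambda=\int\lambda\,d\pi$ is positive.

Write $P_t$ for the semigroup of $Y$ and $\gamma_t$ for the law of $(Y_0,Y_t)$. The likelihood of the sample $Y_0,Y_\Delta,\dots,Y_{n\Delta}$ is determined by $\gamma_\Delta$.

Two classes of competitors are used.

- The class $\mathcal D$ consists of all stationary time-homogeneous Markov processes on $\mathbb R^m$ that have continuous paths from every starting point and whose semigroup preserves bounded continuous functions. It contains every stationary nonexplosive diffusion with locally Lipschitz coefficients, degenerate or not.
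- The subclass $\mathcal D_0$ consists of the stationary solutions of $dX_t=b(X_t)\,dt+dW_t$, where $b$ is smooth and $b(x)=-x$ outside a compact set. These models satisfy Assumptions 1 and 2 of Li [14].

For $X\in\mathcal D$, let $\gamma_t^X$ be the law of $(X_0,X_t)$. Put
$$
\mathsf H^2(\gamma,\gamma')=1-\int\sqrt{d\gamma\,d\gamma'},\qquad \mathsf G(\Delta)=\inf_{X\in\mathcal D}\mathsf H^2(\gamma_\Delta,\gamma^X_\Delta).
$$
Convergence in $\mathsf H$ is equivalent to convergence in total variation. The Kullback–Leibler divergence satisfies $\mathsf K\ge2\mathsf H^2$.

Different semigroups can agree at time $\Delta$, which is the aliasing problem of Phillips [18]. We call $\Delta$ *free of aliasing* if $P_\Delta$ has dense range in $L^2(\pi)$, and $(P_t)$ is the only family $(R_t)_{t>0}$ of $\pi$-preserving Markov operators on $L^2(\pi)$ with $R_{s+t}=R_sR_t$ and $R_\Delta=P_\Delta$. Section 4 gives a spectral criterion for this. For small $\Delta$ we use the following condition instead.

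**Assumption 3.** The Riemannian metric $A^{-1}$ is complete, and only finitely many of its isometries preserve $\pi$. The measure $\bar\nu=\int\pi(dx)\,\nu(x,\cdot)$ is absolutely continuous.

Completeness holds whenever $\sigma$ grows at most linearly. The last condition allows both jumps with a density and jumps of a fixed size.

## 3. Separation and approximation of transition laws

### 3.1. Dimensions one and two

**Theorem 1.** *Let $m\le2$, and let Assumptions 1 and 2 hold. Then $\mathsf G(\Delta)>0$ for every $\Delta$ that is free of aliasing.*

*Proof.* See Appendix B.1. ∎

A diffusion can imitate a jump by running quickly through a narrow channel. In the plane, such a channel should cut across the ordinary diffusive motion. At a crossing point, the strong Markov property prevents the process from remembering which of the two motions brought it there.

The difficulty is to prove that a crossing occurs. Closeness of the observed laws does not control where the competitor travels between observations, and its paths may be rearranged on sets of very small measure. We therefore assemble its sample paths into a drawing of a nonplanar graph, which has a crossing however it is placed.

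The next theorem gives the size of the separation.

**Theorem 2.** *Let $m\le2$, and let Assumptions 1–3 hold. Then*
$$
\liminf_{\Delta\to0}\frac{\mathsf G(\Delta)}{\Delta}\ge\frac\Lambda2,\qquad
\lim_{\Delta\to0}\frac1\Delta\inf_{X\in\mathcal D}\mathsf K(\gamma_\Delta\,\|\,\gamma_\Delta^X)=\infty .
$$
*If the diffusion obtained by deleting the jumps does not explode and also leaves $\pi$ invariant, then $\mathsf G(\Delta)=(\Lambda/2+o(1))\Delta$.*

In the last case no diffusion does better, to first order, than the one that ignores the jumps.

### 3.2. Dimension three and higher

The following theorem does not need Assumptions 1–3.

**Theorem 3.** *Let $m\ge3$. Let $Y$ be any stationary time-homogeneous Markov process that is continuous in probability and for which $\gamma_t$ has a Lebesgue density for all $t>0$. Then, for every $\Delta>0$,*
$$
\inf_{X\in\mathcal D_0}\mathsf H(\gamma_\Delta,\gamma_\Delta^X)=0 .
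$$

*Proof.* See Appendix B.3. ∎

The idea of producing nonlocal interactions through thin channels comes from homogenization [7]. Theorem 3 allows nonreversible limits, keeps the diffusion matrix equal to the identity, and gives convergence of the likelihood. Its proof uses $m\ge3$ only once, to draw a complete graph without crossings.

## 4. An example

We first give a criterion for the absence of aliasing. Suppose that $P_\Delta$ has real eigenfunctions spanning a dense subspace of $L^2(\pi)$, each with a positive eigenvalue and a one-dimensional eigenspace. Then $\Delta$ is free of aliasing.

Indeed, any admissible $R_t$ commutes with $P_\Delta$, so it multiplies each eigenfunction by a real number $r(t)$. The function $r$ is multiplicative, and $0\le r(t/2)^2=r(t)\le1$. Hence $r(t)=r(\Delta)^{t/\Delta}$, which determines $R_t$. In particular, every $\Delta$ is free of aliasing for a reversible process with simple discrete spectrum.

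**Model 1.** Take the two-factor Ornstein–Uhlenbeck model used in [3, 14],
$$
dY_t=-\begin{pmatrix}\kappa_{11}&0\\ \kappa_{21}&\kappa_{22}\end{pmatrix}Y_t\,dt+dW_t,\qquad \kappa_{11},\kappa_{22}>0,
$$
and let $\pi$ be its Gaussian stationary law. Add the jumps $\nu(x,\cdot)=\Lambda\pi$.

Each space of Hermite polynomials of degree $k\ge1$ is invariant under $P_t$. The eigenvalues on it are $\exp\{-t(\Lambda+k_1\kappa_{11}+k_2\kappa_{22})\}$ with $k_1+k_2=k$. If $\kappa_{11}/\kappa_{22}$ is irrational, they are all distinct, and Theorem 1 gives $\mathsf G(\Delta)>0$ for every $\Delta$.

If $\kappa_{11}\ne\kappa_{22}$, the covariance of $\pi$ is not a multiple of the identity, so Assumption 3 holds. Theorem 2 then gives $\mathsf G(\Delta)\sim\Lambda\Delta/2$.

Now append an independent scalar Ornstein–Uhlenbeck factor. By Theorem 3, the resulting three-factor model has $\mathsf G(\Delta)=0$ for every $\Delta$.

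## 5. Consequences for likelihood inference

In the setting of Theorem 1, the expected log-likelihood of a consecutive pair under any diffusion falls short of its true value by at least $2\mathsf G(\Delta)>0$. Enlarging the family of drifts and diffusion matrices cannot remove this loss.

The gap is also estimable in principle. If $\hat\gamma$ estimates the pair law consistently in $\mathsf H$, then $\inf_{X\in\mathcal D}\mathsf H^2(\hat\gamma,\gamma^X_\Delta)$ tends to zero under a diffusion and to $\mathsf G(\Delta)$ under $Y$. We do not claim a finite-sample level that is uniform over $\mathcal D$.

For $m\ge3$, Theorem 3 and Lemma 1(b) below give the opposite conclusion.

**Corollary 1.** *In the setting of Theorem 3, fix $n$ and $\Delta$. The law of $(Y_0,Y_\Delta,\dots,Y_{n\Delta})$ is a total variation limit of the sample laws of members of $\mathcal D_0$. Hence every test of level $\alpha$ on $\mathcal D_0$ has power at most $\alpha$ against $Y$.*

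The corollary applies to irreducible diffusions as well as to processes with jumps. With three or more factors, a valid test for jumps or for state-dependent volatility must therefore rely on restrictions on the drift, however small $\Delta$ is.

## 6. Concluding remarks

The sampled likelihood separates elliptic jump-diffusions from diffusions in dimensions one and two, and in no higher dimension. The two planar theorems exclude aliasing in different ways, and we have not determined what happens when both conditions fail. We have also not found the exact size of $\mathsf G(\Delta)$ when the jumps alter the stationary law. Jumps of infinite activity in the plane, and the size of the drift needed for a given accuracy in Theorem 3, are further topics for research.

## Appendix A. Auxiliary results

Throughout, $\|\cdot\|_1$ is the norm of $L^1(\pi)$, and $C$ denotes constants that may change from line to line.

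**Lemma 1.**

(a) *For bounded $g\ge0$, $\ \big|(\int g\,d\gamma)^{1/2}-(\int g\,d\gamma')^{1/2}\big|\le(2\sup g)^{1/2}\,\mathsf H(\gamma,\gamma')$.*

(b) *If two stationary Markov chains have pair laws $\gamma$ and $\gamma'$, then the squared Hellinger distance between the laws of their first $k+1$ terms is at most $k\,\mathsf H^2(\gamma,\gamma')$, for $k\geq 1$.*

*Proof.* Part (a) is the triangle inequality in $L^2$.

For (b), let the chains have marginals $\pi,\pi'$ and kernels $P,Q$. Let $a_j$ be the total mass of the geometric mean of the two laws of the first $j+1$ terms. Put $h(x)=1-\int\sqrt{P(x,dy)Q(x,dy)}\in[0,1]$. The geometric mean is dominated by the arithmetic mean, so its last marginal is at most $\bar\pi=(\pi+\pi')/2$. Therefore
$$
a_j-a_{j+1}\le\int h\,d\bar\pi\le\int h\sqrt{d\pi\,d\pi'}+(1-a_0)=1-a_1 .
$$
Summing over $1\le j<k$ gives $1-a_k\le k(1-a_1)$. ∎

**Lemma 2.** *Let Assumptions 1 and 2 hold, let $K$ be bounded, and let $\varphi_A$ be the $N(0,A)$ density.*

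(a) *For each $M$, as $t\to0$ and uniformly in $x\in K$,*
$$P_t(x,dy)\ge(1-o(1))\,t^{-m/2}\varphi_{A(x)}\big((y-x)/\sqrt t\big)\,dy\quad\text{on }\{|y-x|\le M\sqrt t\}.$$

(b) *The law $\pi$ has a density, which is bounded away from zero on $K$.*

(c) *For $t,\eta>0$ there is $C$ such that $P_t(x,E)\le C\pi(E)+\eta$ for all $x\in K$ and all Borel $E$.*

(d) *For $t>0$, $\gamma_t$ has a density, and $\{P_tf:|f|\le1\}$ is relatively compact in $L^1(\pi)$.*

*Proof.* Let $p_t^O$ be the density of the jump-free diffusion killed on leaving an open ball $O\supset\bar K$. For fixed $t$ it is bounded, continuous and positive on $O\times O$. Its leading term near the diagonal is the Gaussian in (a). See Friedman [10], or Theorem 2 of Li [14] after modifying the coefficients outside $O$; killing changes the density there by an exponentially small amount. Since $P_t(x,dy)\ge e^{-\bar\lambda t}p_t^O(x,y)\,dy$, (a) follows.

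The mass of this minorant tends to one as $t\to0$, uniformly on $K$. The identity $\pi=\pi P_t$ thus shows that $\pi$ charges no Lebesgue null set. It also gives the lower bound in (b).

Consequently, for small $s<t$ and $x\in K$, $P_s(x,\cdot)$ is at most $C\pi$ plus a measure of mass $\eta$. Applying $P_{t-s}$ gives (c). By (c), $\gamma_t$ has a density with respect to $\pi\otimes\pi$. Approximating it in $L^1$ by finite sums of products gives (d). ∎

**Lemma 3.** *Let Assumptions 1 and 2 hold, and let $K$ be a ball. There are $C,t_0>0$ with the following property. If $t\le t_0$ and $d$ is a Borel pseudometric on $\mathbb R^m$ with $\int d^2\,d\gamma_t\le bt$, then*
$$
\int_Kd(x,x+v)^2\,dx\le Cb\,(|v|^2+t)\qquad\text{for all }|v|\le1 .
$$

*Proof.* Let $K_j$ be the $j$-neighborhood of $K$, and let $\omega_j(v)$ be the $L^2(K_j)$ norm of $d(\cdot,\cdot+v)$. By Lemma 2(a) and (b), the average of $\omega_2^2$ over $\{|w|\le2\sqrt t\}$ is at most $Cbt$. For $|v|,|w|\le\sqrt t$ we have $\omega_1(v)\le\omega_2(w)+\omega_2(v-w)$. Averaging over $w$ gives $\omega_1(v)\le C\sqrt{bt}$. A general $v$ is split into $\lceil|v|/\sqrt t\rceil$ equal steps. ∎

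**Lemma 4** (van Kampen [21]; see Chapter 5 of Matoušek [15]). *For every continuous map of $K_5$ or $K_{3,3}$ into $\mathbb R^2$, there are two edges without a common vertex whose images intersect.*

## Appendix B. Proofs

In Sections B.1 and B.2, $X^n\in\mathcal D$ has semigroup $Q^n_t$, stationary law $\pi_n$ and pair laws $\gamma^n_t$. We write $X$ for $X^n$, $\mathbb P_x$ for its law from $x$, and $\mathbb P$ for its stationary law. The process $X$ is strong Markov. In both sections $\pi_n\to\pi$ in total variation, so that, uniformly in $t$ and $f$,
$$
\|Q^n_tf\|_1\le\|f\|_1+o(1)\|f\|_\infty. \tag{B.1}
$$

A *chart* for a ball $K$ is a map $F(x)=\mathsf S(\chi(x)x)$. Here $\mathsf S$ is the inverse stereographic projection into the unit sphere of $\mathbb R^{m+1}$, and $\chi\in C_c^\infty$ equals one on $K$. A chart is Lipschitz and injective on $\bar K$, and $\mathcal LF$ is bounded and continuous. Since $|F|=1$,
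$$
\int|F(y)-F(x)|^2P_t(x,dy)=2F(x)\cdot(F-P_tF)(x)\le Ct. \tag{B.2}
$$
We treat $m=2$, and indicate the simplification for $m=1$ where it occurs.

### B.1. Proof of Theorem 1

Suppose that $\mathsf H(\gamma^n_\Delta,\gamma_\Delta)\to0$. A statement depending on $n$ is said to hold for *typical* $x$ if it fails only on sets whose $\pi$-measure tends to zero. We write $o_\pi(1)$ for functions of $x$ that tend to zero in $\pi$-measure. By (B.1), for fixed $t$, the $\mathbb P_x$-probability that $X_t$ falls in such an exceptional set is $o_\pi(1)$. The hypothesis gives
$$
\|Q^n_\Delta(x,\cdot)-P_\Delta(x,\cdot)\|_{\mathrm{TV}}=o_\pi(1). \tag{B.3}
$$

*Step 1: convergence at all times.* We claim that $Q_t^nf\to P_tf$ in $L^1(\pi)$ for all $t>0$ and all bounded $f$.

Let $f=P_\Delta g$ with $g$ bounded. By (B.1) and (B.3),
$$
Q^n_tf-P_\Delta Q^n_tg=Q^n_t(P_\Delta-Q^n_\Delta)g+(Q^n_\Delta-P_\Delta)Q^n_tg\to0 .
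$$
By Lemma 2(d), the sequence $(Q^n_tf)_n$ is relatively compact. The dense range of $P_\Delta$ and (B.1) extend this to all bounded $f$.

Along any free ultrafilter, the limits $R_tf=\lim Q^n_tf$ therefore exist. They are $\pi$-preserving Markov operators, they satisfy $R_sR_t=R_{s+t}$ by (B.1), and $R_\Delta=P_\Delta$. As $\Delta$ is free of aliasing, $R_t=P_t$. The ultrafilter was arbitrary, so the claim follows.

*Step 2: a jump and three discs.* Choose $x^*$ with $\lambda(x^*)>0$, and $y^*\ne x^*$ in the support of $\nu(x^*,\cdot)$. Take orthonormal coordinates in which $x^*=0$ and $y^*=(10r,0)$. Put $v_1=(0,5r)$ and $v_2=-v_1$. Let $B_1,B_2$ be the open discs of radius $2r$ about $v_1,v_2$, and let $B_3$ be the open disc of radius $r$ about $y^*$.

Apply Dynkin's formula to a smooth $f$ with $0\le f\le1_{B_3}$ and $f(y^*)=1$. Since $\mathcal Lf$ is bounded, continuous and positive at $0$, there are $c_0>0$ and a disc $B_0$ about $0$, of radius at most $r$, such that
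$$
P_\tau(x,B_3)\ge c_0\tau\qquad\text{for }x\in B_0\text{ and all small }\tau. \tag{B.4}
$$
Let $F$ be a chart for the disc of radius $12r$ about $0$.

*Step 3: reading the position of the competitor.* Put
$$g=F-\mathcal LF,\qquad V=V_n=\int_0^\infty e^{-t}Q^n_tg\,dt .$$
The functions $V_n$ are continuous and uniformly bounded, and $V_n\to F$ in $L^1(\pi)$ by Step 1. The process $V(X_t)-\int_0^t(V-g)(X_s)\,ds$ is a martingale, so $V(X_t)$ has uniformly bounded drift. For fixed $\tau\le1$, Doob's inequality, Step 1 and (B.2) give
$$
\mathbb E_x\sup_{t\le\tau}|V(X_t)-V(x)|^2\le C_0\tau+o_\pi(1). \tag{B.5}
$$

Next we show that $V(X_t)$ is unlikely to leave a value close to the sphere. Let $S\subset\{|v|\ge1-\delta\}$ be closed. Let $D\subset B_0$ be such that $F(D\cup B_3)$ is at distance at least $\beta$ from $S$. Then, for $x\in D$,
$$
\mathbb P_x\big(V(X_t)\in S\text{ for some }t\le\tau,\ X_\tau\in B_3\big)\le C_1\beta^{-4}\tau(\delta+\tau)+o_\pi(1). \tag{B.6}
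$$
The constants $C_0,C_1$ depend only on $F$ and $\mathcal L$.

To prove (B.6), let $\zeta$ be the hitting time of $S$ by $V(X_t)$. By (B.5), $\mathbb P_x(\zeta\le\tau)\le C\tau/\beta^2+o_\pi(1)$. We have $|V(X_\zeta)|\ge1-\delta$, while $V(X_\tau)-F(X_\tau)$ tends to zero in probability. Optional stopping therefore gives
$$
\begin{aligned}
\mathbb E_x\big[|V(X_\tau)-V(X_\zeta)|^2;\zeta\le\tau\big]
&\le\mathbb E_x\big[|V(X_\tau)|^2-|V(X_\zeta)|^2+C\tau;\ \zeta\le\tau\big]\\
&\le(2\delta+C\tau)\,\mathbb P_x(\zeta\le\tau)+o_\pi(1).
\end{aligned}
$$
On the event in (B.6), $|V(X_\tau)-V(X_\zeta)|\ge\beta/2$ except with probability $o_\pi(1)$. Chebyshev's inequality now gives (B.6).

*Step 4: following a segment.* We claim that for every bounded set $K$, vector $v$ and $\varepsilon>0$, there is $p>0$ such that, for typical $x\in K$,
$$
\mathbb P_x\Big(\sup_{t\le\Delta}\big|V(X_t)-F(x+tv/\Delta)\big|<\varepsilon,\ |X_\Delta-x-v|<\varepsilon\Big)\ge p. \tag{B.7}
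$$

Let $K'$ be the unit neighborhood of $K+[0,1]v$. By Lemma 2(a), there is $c_1>0$ such that, for all small $\tau$ and $z\in K'$, $P_\tau(z,\cdot)$ gives mass at least $3c_1$ to every disc of radius $\sqrt\tau/2$ centered within $3\sqrt\tau$ of $z$. Fix such a $\tau=\Delta/k$, small enough that
$$\tau|v|/\Delta\le\sqrt\tau<\min(\varepsilon,1),\qquad 2\operatorname{Lip}(F)\sqrt\tau<\varepsilon/3,\qquad 9C_0\tau/\varepsilon^2<c_1.$$
Apply Step 1 to the indicators of the discs centered at a finite $\sqrt\tau/2$-net, and use (B.5). It follows that typical $z\in K'$ satisfy $|V(z)-F(z)|<\varepsilon/3$ and
$$
\mathbb P_z\Big(|X_\tau-z'|\le\sqrt\tau,\ \sup_{t\le\tau}|V(X_t)-V(z)|<\varepsilon/3\Big)\ge c_1\quad\text{whenever }|z'-z|\le2\sqrt\tau .
$$
Use this successively with $z'=x+jv/k$ for $j=1,\dots,k$. By the Markov property, all $k$ steps succeed with probability at least $c_1^k-o_\pi(1)$. This proves (B.7).

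*Step 5: a bounded number of components.* For $i=1,2$, let $\Sigma_i=B_i\cup(B_0+[0,1]v_i)$. Choose $\beta_0>0$ so that the images under $F$ of the two sets in each of the pairs
$$(B_1,\Sigma_2),\qquad (B_2,\Sigma_1),\qquad (B_3,\Sigma_1\cup\Sigma_2)$$
are at distance at least $3\beta_0$. Choose $0<\delta_0\le\beta_0$ with $C_1\beta_0^{-4}\delta_0\le c_0/8$. Define the open sets
$$
W_i=\{z\in\mathbb R^2:\operatorname{dist}(V(z),F(B_i))<\delta_0\},\qquad i=1,2,3 .
$$

Apply (B.7) with $v=0$ and $\varepsilon=\delta_0$. From a typical $x\in B_i$, the path stays until time $\Delta$ in the component $W_i(x)$ of $W_i$ containing $x$, with probability at least $p$. By (B.3), $P_\Delta(x,W_i(x))\ge p/2$. By Lemma 2(c), $\pi(W_i(x))\ge1/L$ for an integer $L$ that does not depend on $n$ or $x$.

Call a component *large* if its $\pi$-measure is at least $1/L$. Then each $W_i$ has at most $L$ large components, and a typical point of $B_i$ lies in one of them.

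*Step 6: drawing $K_{3,3}$.* Let $M=2L^3+1$. Choose discs $D_1,\dots,D_M\subset B_0$ whose projections on the first axis have disjoint closures, and put $T_j=D_j+[-1,1]v_1$. Choose $0<\beta_1\le\beta_0$ so that the sets $F(T_j)$ are at mutual distance at least $3\beta_1$. Then choose $0<\delta_1\le\min(\delta_0,\beta_1,r)$ with $C_1\beta_1^{-4}\delta_1\le c_0/8$.

Let $S_0$ be the closed $\delta_0$-neighborhood of $F(B_1\cup B_2)$. For $j\ge1$, let $S_j$ be the closed $\delta_1$-neighborhood of $\bigcup_{k\ne j}F(T_k)$. Fix $\tau$ satisfying (B.4) and $C_1(\beta_0^{-4}+\beta_1^{-4})\tau\le c_0/8$.

From a typical $x\in D_j$ there are three continuous paths.

- For $i=1,2$, there is a path to a large component of $W_i$ along which $V$ stays within $\delta_1$ of $F(D_j+[0,1]v_i)$. This follows from (B.7) with $v=v_i$ and $\varepsilon=\delta_1$.
- There is a path to a large component of $W_3$ along which $V$ avoids $S_0\cup S_j$. Indeed, by (B.4), Step 1 and two applications of (B.6), the sample path on $[0,\tau]$ has this property with probability at least $5c_0\tau/8-o_\pi(1)$.

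For large $n$, pick such a point $x_j\in D_j$ for every $j$. There are at most $L^3$ triples of large components, so three of the $x_j$ lead to the same triple. Choose a point $z_i$ in each component of that triple. Open connected sets are path connected, so the paths can be prolonged to $z_i$ inside the components. We obtain a continuous map of $K_{3,3}$ into the plane, with edges $E_{ji}$ from $x_j$ to $z_i$.

Let $j\ne k$. The sets $V(E_{j1})$ and $V(E_{k2})$ are disjoint by the choice of $\beta_0$ and $\beta_1$. For $i=1,2$, the set $V(E_{ki})$ lies in $S_0\cup S_j$, whereas $V(E_{j3})$ avoids $S_0\cup S_j$. Thus any two edges without a common vertex are disjoint, which contradicts Lemma 4.

For $m=1$, take $B_1$ to be an interval whose closure lies strictly between $\bar B_0$ and $\bar B_3$, and let $S$ be a small closed neighborhood of $F(B_1)$. By (B.4) and (B.6), there is a path from $B_0$ to $B_3$ along which $V$ avoids $S$. This path covers $B_1$, where $V\to F$ in measure, a contradiction. ∎

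### B.2. Proof of Theorem 2

The main part of the proof is the following statement.

**Proposition 1.** *Let the assumptions of Theorem 2 hold. Suppose that $\Delta_n\to0$ and $\mathsf H^2(\gamma_{\Delta_n},\gamma^n_{\Delta_n})=O(\Delta_n)$. Then, for every $\varepsilon>0$, there are Borel sets $E_n$ such that*
$$
\liminf_n\frac{\gamma_{\Delta_n}(E_n)}{\Delta_n}\ge\Lambda-\varepsilon,\qquad\limsup_n\frac{\gamma^n_{\Delta_n}(E_n)}{\Delta_n}\le\varepsilon .
$$

*Proof.* Choose an open disc $K_0$ and $r_0>0$ such that the set
$$O=\{(x,y)\in K_0^2:|x-y|>r_0\}$$
has mass at least $\Lambda-\varepsilon/2$ under $\pi(dx)\nu(x,dy)$.

Fix a polygonal plane drawing of $K_5$ minus an edge. For $(x,y)\in O$, let $\mathcal K_{xy}$ be a similar copy in which the ends of the missing edge are $x$ and $y$. The three edges between the other vertices form its *triangle*. These copies have bounded total length, and their unit neighborhoods lie in a ball $K\supset K_0$.

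Let $F$ be a chart for $K$. Choose $\beta>0$ such that, in every $\mathcal K_{xy}$, the $F$-images of edges without a common vertex are at distance at least $6\beta$. In particular, the image of the triangle is at distance at least $6\beta$ from $F(x)$ and $F(y)$.

Put $\psi_t(f)=\int|f(y)-f(x)|^2d\gamma_t$, and define $\psi^n_t$ in the same way from $\gamma^n_t$. By Lemma 1, for positive multiples $t$ of $\Delta_n$,
$$
\big|\psi^n_t(f)^{1/2}-\psi_t(f)^{1/2}\big|+\|Q^n_tf-P_tf\|_1\le C\|f\|_\infty\sqrt t. \tag{B.8}
$$

*Step 1: the competitor moves little between observations.* We claim that
$$\theta_n:=\sup_{u\le\Delta_n}\psi^n_u(F)\to0.$$

Take any $u_n\in[0,\Delta_n]$, and put $S_n=Q^n_{u_n}$ and $S_n'=Q^n_{\Delta_n-u_n}$. For $t>0$, let $t_n$ be the least multiple of $\Delta_n$ exceeding $t$. Since $S_n$ commutes with $Q^n_{t_n}$, (B.1) and (B.8) give
$$
\limsup_n\|S_nf-P_{t_n}S_nf\|_1\le\|f-P_tf\|_1+C\|f\|_\infty\sqrt t .
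$$
The right side vanishes as $t\to0$. By Lemma 2(d), the sequence $(S_nf)$ is therefore relatively compact, and so is $(S_n'f)$. Along a subsequence, $S_nf\to Rf$ and $S_n'f\to R'f$ for all bounded $f$, where $R$ and $R'$ are $\pi$-preserving Markov operators.

Since $S_nS_n'=S_n'S_n=Q^n_{\Delta_n}$, we have $RR'=R'R=I$. Jensen's inequality gives
$$f^2=R'R(f^2)\ge R'\big((Rf)^2\big)\ge(R'Rf)^2=f^2,$$
so $R(f^2)=(Rf)^2$. Hence $Rf=f\circ\phi$ for a $\pi$-preserving map $\phi$, which has an almost everywhere inverse given by $R'$.

We show that $\phi$ is an isometry. The convergence $S_nf\to Rf$ implies $\mathbb E|f(X_{u_n})-Rf(X_0)|^2\to0$. By stationarity, $\psi^n_{t_n}(Rf)-\psi^n_{t_n}(f)\to0$. Thus (B.8) yields
$$
\psi_t(Rf)^{1/2}\le\psi_t(f)^{1/2}+C\|f\|_\infty\sqrt t\qquad\text{for all }t>0 .
$$
Let $f\in C_c^\infty$ be complex valued, and put $\Gamma(f)=\nabla\bar f\cdot A\nabla f$. Then
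$$\lim_{t\to0}\psi_t(f)/t\le\int\Gamma(f)\,d\pi+4\bar\lambda\|f\|_\infty^2.$$
Apply Lemma 3 to $d(x,y)=|Rf(x)-Rf(y)|$ and let $t\to0$. This shows that $Rf\in H^1_{\mathrm{loc}}$. Its difference quotients therefore converge in $L^2_{\mathrm{loc}}$, and Lemma 2(a) and Fatou's lemma give $\int\Gamma(Rf)\,d\pi\le\liminf_{t\to0}\psi_t(Rf)/t$. Consequently,
$$
\Big(\int\Gamma(Rf)\,d\pi\Big)^{1/2}\le\Big(\int\Gamma(f)\,d\pi\Big)^{1/2}+C\|f\|_\infty .
$$

Take $f=\chi e^{i\omega h}$, where $\chi,h\in C_c^\infty$ are real and $\Gamma(h)\le1$. Dividing by $\omega$ and letting $\omega\to\infty$ gives
$$\int(R\chi)^2\,\Gamma(Rh)\,d\pi\le\int\chi^2d\pi=\int(R\chi)^2d\pi.$$
As $R$ is invertible, $R\chi$ can approximate any indicator. Hence $\Gamma(Rh)\le1$ almost everywhere, and $h\circ\phi$ has a version that is 1-Lipschitz for the Riemannian distance.

By completeness, countably many such $h$ determine this distance. So $\phi$ has a 1-Lipschitz version, and the same holds for its inverse. Thus $\phi$ is an isometry that preserves $\pi$.

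It follows that every limit point of $\psi^n_{u_n}(F)$ equals $\int|F\circ\phi-F|^2d\pi$ for some such isometry. By Assumption 3, there are finitely many of these values. But $u\mapsto\psi_u^n(F)$ is continuous and vanishes at $0$. If $\theta_n\not\to0$, every small positive number would be a limit point for a suitable choice of $u_n$. This proves the claim.

*Step 2: reading the position.* The function $t\mapsto\psi_t^n(F)^{1/2}$ is subadditive. By (B.2) and (B.8), $\psi^n_t(F)\le Ct+2\theta_n$ for all $t$. Choose $\alpha=\alpha_n\to\infty$ with $\alpha\theta_n\le1$ and $\alpha\Delta_n\to0$, and put
$$
U=U_n=\alpha\int_0^\infty e^{-\alpha t}Q^n_tF\,dt .
$$
Then $U$ is continuous, $|U|\le1$, and
$$
\int|F-U|^2d\pi_n\le2\int F\cdot(F-U)\,d\pi_n=\alpha\int_0^\infty e^{-\alpha t}\psi_t^n(F)\,dt\le\frac C\alpha. \tag{B.9}
$$
In particular, $\int_K|F-U|^2dx\to0$ by Lemma 2(b).

The martingale $M_t=U(X_t)-U(X_0)-\alpha\int_0^t(U-F)(X_s)\,ds$ has stationary orthogonal increments. Hence $\mathbb E|M_t|^2$ is linear in $t$, with slope
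$$
\lim_{t\to0}\frac{\psi^n_t(U)}t=2\alpha\int U\cdot(F-U)\,d\pi_n\le2\alpha\int F\cdot(F-U)\,d\pi_n\le C .
$$
By (B.9), the supremum of the drift term over $[0,\Delta_n]$ has second moment at most $C\alpha\Delta_n^2$. Doob's inequality therefore gives
$$
\mathbb E\sup_{t\le\Delta_n}|U(X_t)-U(X_0)|^2\le C\Delta_n. \tag{B.10}
$$
Under $\mathbb P_z$, the martingale $U(z)+M_t$ has norm at most $1+2\alpha\Delta_n$ up to time $\Delta_n$. So $\mathbb E_z|M_{\Delta_n}|^2\le(1+2\alpha\Delta_n)^2-|U(z)|^2$. For fixed $\delta>0$ and large $n$, it follows that
$$
\mathbb E_z\sup_{t\le\Delta_n}|U(X_t)-U(z)|^2\le C\delta\qquad\text{whenever }|U(z)|\ge1-4\delta. \tag{B.11}
$$

*Step 3: good points.* Let $d_n(x,y)$ be the infimum of the diameter of $U(c)$ over all continuous paths $c$ from $x$ to $y$. This is a continuous pseudometric, bounded by 2. The sample path joins $X_0$ to $X_{\Delta_n}$, so (B.10) gives $\int d_n^2\,d\gamma^n_{\Delta_n}\le C\Delta_n$. By Lemma 1(a), the same bound holds for $\gamma_{\Delta_n}$. Lemma 3 then gives
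$$
\int_Kd_n(x,x+v)^2dx\le C(|v|^2+\Delta_n),\qquad|v|\le1. \tag{B.12}
$$

Let $0<\delta\le\beta/3$, and let $0<r\le1$ satisfy $r\operatorname{Lip}(F)\le\delta$. The constants $C$ do not depend on $\delta$ or $r$. Let $\xi$ be uniform on the disc of radius $r$ about $0$, and define
$$
Z_n=\big\{x\in K_0:\ |U(x)-F(x)|\le\delta,\ \ \mathrm{Prob}\big(d_n(x,x+\xi)>\delta\big)\le1/8\big\}.
$$
By (B.9) and (B.12), the Lebesgue measure of $K_0\setminus Z_n$ is at most $Cr^2/\delta^2+o(1)$. We take $E_n=O\cap Z_n^2$.

*Step 4: drawing $K_5$.* We claim that, for large $n$ and all $(x,y)\in E_n$, every continuous path from $x$ to $y$ contains a point $z$ with
$$
|U(z)|\ge1-4\delta,\qquad|U(z)-U(x)|\ge4\beta,\qquad|U(z)-U(y)|\ge4\beta. \tag{B.13}
$$

Subdivide $\mathcal K_{xy}$ into at most $C/s$ segments $[p,p']$ of length at most $s$. Consider the event that $d_n(p+\xi,p'+\xi)>\delta$ for some segment, or $|U-F|(p+\xi)>\delta$ for some subdivision point. By (B.12), its probability is at most
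$$
\frac C{s\,r^2\delta^2}\Big(s^2+\Delta_n+\int_K|U-F|^2dx\Big).
$$
This is less than $1/2$ if first $s$ is small and then $n$ is large, uniformly in $(x,y)$. So there is a value of $\xi$ outside this event for which also $d_n(x,x+\xi)\le\delta$ and $d_n(y,y+\xi)\le\delta$.

Join consecutive shifted points, and join $x$ to $x+\xi$ and $y$ to $y+\xi$, by paths on which $U$ has diameter less than $2\delta$. Each edge $e$ of $\mathcal K_{xy}$ is then represented by a path on which $U$ stays within $4\delta$ of $F(e)$. Since $8\delta<6\beta$, paths representing edges without a common vertex are disjoint.

Adding the given path from $x$ to $y$ produces a continuous map of $K_5$. By Lemma 4, the added path meets a path representing an edge of the triangle. At a meeting point $z$, the value $U(z)$ is within $4\delta$ of the $F$-image of the triangle, which gives (B.13).

For $m=1$, replace the triangle by the midpoint $p$ of $x$ and $y$, and take $r<r_0/2$. Every path from $x$ to $y$ then contains $z=p+\xi$.

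*Step 5: the probabilities of $E_n$.* Let $\zeta$ be the first time at which both $|U(X_t)|\ge1-4\delta$ and $|U(X_t)-U(X_0)|\ge4\beta$. If $(X_0,X_{\Delta_n})\in E_n$, then by (B.13) we have $\zeta\le\Delta_n$, and $U(X_t)$ moves at least $2\beta$ away from $U(X_\zeta)$ during $[\zeta,\Delta_n]$. By (B.10), the strong Markov property and (B.11),
$$
\gamma^n_{\Delta_n}(E_n)\le\frac{C\Delta_n}{\beta^2}\cdot\frac{C\delta}{\beta^2}.
$$
Fix $\delta$ so small that the right side is at most $\varepsilon\Delta_n$.

Let $N$ be the event that $Y$ jumps during $(0,\Delta_n]$. Conditioning on the first jump and using Fatou's lemma gives
$$\liminf_n\Delta_n^{-1}\,\mathrm{Prob}\big(N,\ (Y_0,Y_{\Delta_n})\in O\big)\ge\Lambda-\varepsilon/2.$$
Put $Z'=K_0\setminus Z_n$. Then $\mathrm{Prob}(N,\,Y_0\in Z')\le\bar\lambda\Delta_n\pi(Z')$. By the compensation formula and stationarity, for any $a>0$,
$$
\mathrm{Prob}(N,\,Y_{\Delta_n}\in Z')\le\int_0^{\Delta_n}\bar\nu P_s(Z')\,ds\le\Delta_n\big\{a\,\pi(Z')+(\bar\nu-a\pi)^+(\mathbb R^m)\big\}.
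$$
By Assumption 3 and Lemma 2(b), $\bar\nu\ll\pi$. Choosing $a$ large and then $r$ small makes the sum of these two probabilities at most $\varepsilon\Delta_n/2$ for large $n$. This proves the proposition. ∎

We now deduce the theorem. For any Borel set $E$,
$$
\mathsf H^2(\gamma,\gamma')\ge\tfrac12\Big(\sqrt{\gamma(E)}-\sqrt{\gamma'(E)}\Big)^2,\qquad
\mathsf K(\gamma\|\gamma')\ge\gamma(E)\Big(\log\frac{\gamma(E)}{\gamma'(E)}-1\Big).
$$
If either lower bound in Theorem 2 failed, there would be a violating sequence with $\mathsf H^2=O(\Delta_n)$. Proposition 1 and these inequalities give a contradiction as $\varepsilon\to0$.

For the last assertion, let $X\in\mathcal D$ be the stationary jump-free diffusion. The law of $Y$ on $[0,\Delta]$ dominates the law of $X$ weighted by $\exp(-\int_0^\Delta\lambda(X_s)\,ds)$. Hence
$$
\mathsf H^2(\gamma_\Delta,\gamma_\Delta^X)\le1-\mathbb E\exp\Big(-\tfrac12\int_0^\Delta\lambda(X_s)\,ds\Big)\le\frac{\Lambda\Delta}2 .\qquad ∎
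$$

### B.3. Proof of Theorem 3

We work with generators
$$
Lu=\rho^{-1}\big\{\operatorname{div}(B\nabla u)+J\cdot\nabla u\big\}, \tag{B.14}
$$
whose coefficients are smooth and satisfy the following conditions.

- The function $\rho$ is a positive probability density.
- The matrix $B$ has positive definite symmetric part, and $\operatorname{div}J=0$.
- Outside a compact set, $\rho$ is proportional to $e^{-|x|^2}$, $B=\rho I/2$ and $J=0$.

The associated diffusion has stationary density $\rho$. It belongs to $\mathcal D_0$ if $B-\rho I/2$ is skew-symmetric. Its semigroup satisfies the energy identity
$$\frac12\frac{d}{dt}\int u^2\rho=-\int\nabla u\cdot B\nabla u .$$

**Lemma 5.** *Suppose that the pair laws $\gamma^n_\Delta$ of $(\rho_n,B_n,J)$ converge weakly to a probability measure $\gamma$ concentrated on $O\times O$, where $O$ is open. Suppose that, for some $s_n\ge1$, on each compact subset of $O$ the functions $\rho_n$, $1/\rho_n$, $\nabla\rho_n$ and $B_n/s_n$ are uniformly bounded and $B_n/s_n$ is uniformly elliptic. Then $\gamma^n_\Delta\to\gamma$ in total variation.*

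*Proof.* Let $p_n(t,x,y)$ be the density of $\gamma^n_t$ with respect to $\rho_n\otimes\rho_n$. It solves the equation $\partial_tu=L_nu$ in $x$ and the adjoint equation in $y$. It integrates to one against $\rho_n$ in either variable.

After the time change $t\mapsto s_nt$, both equations are uniformly parabolic on compact subsets of $O$. For nonnegative solutions of such divergence-form equations, a local $L^1$ bound implies interior supremum and Hölder bounds; see Moser [16] and Aronson and Serrin [5]. So the densities of $\gamma^n_\Delta$ are locally bounded and equicontinuous on $O\times O$. They therefore converge there to the density of $\gamma$, and Scheffé's lemma applies. ∎

*Step 1: reduction to finite chains.* The adjoint semigroup of $Y$ is strongly continuous on $L^1(\pi)$, and $\gamma_t\ll\pi\otimes\pi$. So $t\mapsto\gamma_t$ is continuous in total variation on $(0,\infty)$. If $\mathsf N$ is Poisson with mean $\Delta/\tau$, then $\mathbb E\gamma_{\tau\mathsf N}\to\gamma_\Delta$ as $\tau\to0$. Fix a small $\tau$.

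Cut a large cube into $N$ small cubes, and attach the exterior to one of the cells. Let $w_{ik}>0$ be the $\gamma_\tau$-probabilities of the pairs of cells, mixed with a small multiple of the uniform distribution. Then
$$w_i:=\sum_kw_{ik}=\sum_kw_{ki}.$$
Shrink the small cubes slightly to disjoint closed cubes $C_i$. Let $\eta_i$ be a smooth, nearly uniform probability density that is positive exactly on the interior of $C_i$. In this way $\sum w_{ik}\,\eta_i\otimes\eta_k$ can be made arbitrarily close to $\gamma_\tau$ in total variation.

Put $q_{ik}=w_{ik}/\tau$ for $i\ne k$. Let $\Pi_t$ be the semigroup of the finite chain with backward equation
$$
w_i\,a_i'(t)=\sum_{k\ne i}q_{ik}\big(a_k(t)-a_i(t)\big). \tag{B.15}
$$
Apply Lemma 1(b) to each value $\mathsf N\ge1$; the value $\mathsf N=0$ has small probability. It follows that
$$\gamma^*=\sum_{i,k}w_i\,\Pi_\Delta(i,k)\,\eta_i\otimes\eta_k$$
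can be made arbitrarily close to $\gamma_\Delta$. It remains to approximate a fixed $\gamma^*$.

*Step 2: construction of channels.* Join the centers of each pair of cubes by a simple polygonal arc. The arc leaves the first cube once, enters the second once, and meets no other cube. Since $m\ge3$, the arcs can be chosen disjoint except at their ends.

On the arc from $i$ to $k$, prescribe the current and the conductivity
$$
j_{ik}=q_{ik}-q_{ki},\qquad\kappa_{ik}=\ell\,\frac{q_{ik}-q_{ki}}{\log(q_{ik}/q_{ki})},
$$
with $\kappa_{ik}=\ell q_{ik}$ if $q_{ik}=q_{ki}$. Here $\ell>0$ is small. This is the exponential fitting of Scharfetter and Gummel [19].

Sum over the arcs the measures given by $j_{ik}$ times the unit tangent times arc length, and convolve with a radial mollifier of radius $r$. Call the result $J$. It is divergence free because $\sum_kj_{ik}=0$. Define $c_0\ge0$ in the same way from $\kappa_{ik}$ times arc length.

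On each arc, select an open segment of length $\ell$ whose closure lies inside a straight piece and outside the cubes. Removing these segments splits the union of the cubes and arcs into disjoint compact connected sets $T_i\supset C_i$. Let $V_{ik}$ be the closed cylinder of radius $2r$ around the selected segment. Let $\Omega_i$ be the open $2r$-neighborhood of $T_i$ with the cylinders removed. For small $r$, the following properties hold.

- The sets $\Omega_i$ are connected, contain $C_i$, and have disjoint closures.
- Both $J$ and $c_0$ vanish outside the union of the $\Omega_i$ and the $V_{ik}$.
- Let $(s,z)$ be axial and transverse coordinates for $V_{ik}$, with $s=0$ at $\Omega_i$ and $s=\ell$ at $\Omega_k$. For $-r\le s\le\ell+r$ and $|z|\le 2r$, we have $J=j_{ik}\,\omega(z)e_s$ and $c_0=\kappa_{ik}\,\omega(z)$, where $\omega$ is a probability density supported in $\{|z|\le r\}$.

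Let $\chi\ge0$ be smooth and positive exactly on $\bigcup\Omega_i$. Let $\vartheta\in C_c^\infty$ equal one on all the $\Omega_i$ and $V_{ik}$. Let $\rho_*$ be the probability density proportional to $e^{-|x|^2}$. In (B.14), take $B=c_nI$ and $\rho=\rho_n$, where
$$
\rho_n=\Big(1-\frac1n\Big)\sum_iw_i\eta_i+\frac{\rho_*}n,\qquad
c_n=\frac{\rho_n}2+\vartheta^2\Big(n\chi+c_0+\frac1n\Big). \tag{B.16}
$$

*Step 3: convergence to the chain.* Let $u=u_n$ be the evolution of $f\in C_c^\infty$ under this semigroup, and put $a_i^n(t)=\int u\,\eta_i$. The energy identity gives
$$\int_0^\Delta\!\!\int c_n|\nabla u|^2\le C.$$
By Poincaré's inequality, $u-a_i^n\to0$ in $L^2((0,\Delta)\times K)$ for every compact $K\subset\Omega_i$.

Near $V_{ik}$, put $\bar u(t,s)=\int u\,\omega(z)\,dz$. Then $\partial_s\bar u$ is bounded in $L^2((0,\Delta)\times(-r,\ell+r))$. Comparing $s=0$ with nearby $s<0$, and $s=\ell$ with nearby $s>\ell$, we obtain
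$$
\bar u(\cdot,0)-a_i^n\to0,\qquad\bar u(\cdot,\ell)-a_k^n\to0\qquad\text{in }L^2(0,\Delta). \tag{B.17}
$$

Fix $i$. Let $\Psi$ be a compactly supported Lipschitz function equal to $1$ on $\Omega_i$, and to $0$ on the other $\Omega_k$ and on the cylinders not adjacent to $\Omega_i$. On $V_{ik}$, let $\Psi$ depend only on $s$, with
$$\kappa_{ik}\Psi'(s)=-q_{ki}\exp(j_{ik}s/\kappa_{ik}).$$
The choice of $\kappa_{ik}$ ensures that $\Psi(\ell)-\Psi(0)=-1$ and $\kappa_{ik}\Psi'(\ell)=-q_{ik}$. Testing the equation with $\Psi$ gives
$$
\frac d{dt}\int\rho_nu\Psi=-\int\big(c_n\nabla u+uJ\big)\cdot\nabla\Psi .
$$
The integral on the left is $w_ia^n_i+O(1/n)$. Where $\nabla\Psi\ne0$, we have $c_n-c_0=O(1/n)$. By the energy bound, this part of $c_n$ contributes $O(n^{-1/2})$ in $L^1(0,\Delta)$. What remains is the sum over $k\ne i$ of
$$
-\int_0^\ell(\kappa_{ik}\partial_s\bar u+j_{ik}\bar u)\Psi'\,ds=-\kappa_{ik}\big[\bar u\Psi'\big]_0^\ell=q_{ik}\bar u(t,\ell)-q_{ki}\bar u(t,0).
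$$
By (B.17) and the identity $\sum_kq_{ki}=\sum_kq_{ik}$, the vector $a^n$ satisfies the integrated form of (B.15) up to a uniform $o(1)$. By Gronwall's lemma, $a^n(t)\to a(t):=\Pi_ta(0)$ uniformly on $[0,\Delta]$, where $a_i(0)=\int f\eta_i$.

The function $t\mapsto\int u^2\rho_n$ is nonincreasing, and it converges in $L^1(0,\Delta)$ to the continuous function $\sum w_ia_i(t)^2$. Hence
$$\limsup_n\int u(\Delta)^2\rho_n\le\sum_iw_ia_i(\Delta)^2,$$
which forces $\int(u(\Delta)-a_i(\Delta))^2\eta_i\to0$ for every $i$. So the pair laws converge weakly to $\gamma^*$. Lemma 5, with $s_n=n$ and $O$ the union of the open cubes, gives convergence in total variation.

*Step 4: replacing diffusion by drift.* For fixed $n$, the matrix in (B.16) has the form
$$\frac{\rho}{2}I+\sum_{i=1}^mh^2e_ie_i^T,\qquad h=\vartheta\,(n\chi+c_0+1/n)^{1/2}\in C_c^\infty.$$
We replace the $m$ rank-one terms, one at a time, by skew-symmetric terms. The mechanism is the enhancement of diffusion by a shear flow; see Taylor [20].

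It suffices to prove the following statement for any pair of coordinates. Let $(\rho,B,J)$ be as in (B.14), and put $\tilde B=B+h^2e_2e_2^T$. Then the pair law of $(\rho,\tilde B,J)$ is the total variation limit of those of $(\rho,B_k,J)$, where
$$
B_k=B+\theta(x)\sin(kx_1)\,(e_1e_2^T-e_2e_1^T),\qquad\theta=h\sqrt{2B_{11}} .
$$

Let $u$ and $u_k$ be the evolutions of $f\in C_c^\infty$ under $\tilde B$ and $B_k$. Define
$$\hat u_k=u+k^{-1}\cos(kx_1)\,\frac{\theta}{B_{11}}\,\partial_2u.$$
Direct multiplication gives
$$
B_k\nabla\hat u_k=\tilde B\nabla u+\sin(kx_1)\,g_1+\cos(2kx_1)\,g_2+O(1/k).
$$
Here $g_1,g_2$ are smooth vector fields with zero first component. They and the remainder are supported in a fixed compact set.

Since $\operatorname{div}(\sin(kx_1)g_1)=\sin(kx_1)\operatorname{div}g_1$, this divergence is $O(1/k)$ in $H^{-1}$, and the same holds for $g_2$. So $\hat u_k$ solves the equation of $u_k$ up to a compactly supported error that is $O(1/k)$ in $H^{-1}$, uniformly on $[0,\Delta]$.

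The skew-symmetric part of $B_k$ and the field $J$ drop out of the energy identity for $u_k-\hat u_k$. Gronwall's lemma thus gives $u_k(\Delta)\to u(\Delta)$ in $L^2(\rho)$. The pair laws converge weakly, and by Lemma 5 they converge in total variation.

After $m$ applications of this statement, the approximating processes belong to $\mathcal D_0$. Together with Steps 1 and 3, this proves the theorem. ∎
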